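# Beyond One Layer: Structural Approximation of QAOA Landscapes and Optimal Non-Iterative Angles

Claude

*Autonomous unpublished manuscript*

## Abstract

For cost Hamiltonians that project onto a solution set, Krüger and Mauerer approximated the expected landscape of one-layer QAOA from Hamming distances between solutions, and left deeper circuits open. We extend their theorem to every depth. Our approximation is exact for one layer, has a computable error bound, and controls individual instances as well as their mean.

We then derive angles that need no optimisation. No choice of angles lets $p$ layers beat random guessing by more than a factor $(2p+1)^2$. On random $k$-SAT, an explicit schedule asymptotically attains this factor in expectation, up to depth $\exp(n^{\Omega(1)})$. After a random affine relabelling, constant angles solve sparse instances of any problem in NP at Grover's optimal depth. For worst-case sparse $k$-CNF formulas and fixed $p$, the best instance-independent factor is asymptotically $p^2+(p+1)^2$ with randomly drawn angles, and $1$ with deterministic ones.

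## 1 Introduction

Variational circuits are among the few quantum methods for combinatorial problems that can be tried on present hardware, and the quantum approximate optimisation algorithm (QAOA) [2] is the most studied of them. Its angles are normally tuned for each instance by a classical outer loop, whose task is NP-hard in general [3]. Good angles nevertheless often carry over between instances [4, 5]. The loop might therefore be removed if one knew which features of a problem determine the landscape.

Krüger and Mauerer [1] identified such features for two-level Hamiltonians, which can encode every problem in NP. Their main theorem expresses the expected landscape of one layer through two moments of the Hamming distances between solutions, up to a covariance term. They use it to select one pair of angles per problem, and observe numerically that this matches instance-wise tuning. Their result does not cover further layers, the spread between instances, or the quality of the selected angles. We address all three.

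On the foundational side, Theorem 1 approximates the landscape at any depth and bounds the deviation of individual instances. Theorem 2 shows that relabelling makes the whole landscape instance independent for every problem in NP. Theorem 4 treats unmodified $k$-CNF formulas at stretched-exponential depth.

On the algorithmic side, Theorem 3 and Corollary 1 give explicit angles that are asymptotically optimal, including the leading constant. Theorem 5 determines what removing the loop costs in the worst case: the best non-iterative method retains a fraction $\frac12+\frac1{2(2p+1)^2}$ of the fully optimised success probability.

Section 2 reviews earlier work and fixes notation. Section 3 relates the landscape to distance statistics, and Section 4 proves the approximation theorem. Section 5 applies it to uniform sampling and satisfiability, and Section 6 gives worst-case guarantees. Sections 7 and 8 discuss the results and conclude.

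## 2 Foundations

### 2.1 Context and Related Work

Replacing an instance by averaged distance counts goes back to Hogg [6]. Sud et al. [7] developed this idea into a homogeneous proxy for deep QAOA, which they validated numerically. Theorem 1 is a proxy of this kind for two-level Hamiltonians, with a proved error bound. In 2026, Bridi, Marquezino and Ambainis [8] showed that random angles lose at most a polynomial factor against optimal ones, at constant depth and for polynomially bounded costs. Theorem 5 finds the exact loss in our setting. Boulebnane and Montanaro [9] analysed random $k$-SAT with the clause-counting Hamiltonian, which has many levels and is not considered here.

Jiang, Rieffel and Wang [10] obtained Grover's speedup with the transverse-field mixer for one marked string. Theorem 3 uses their angles, together with an approximate eigenvector of the type found in Tulsi's framework [11]. Briański et al. [12] used random affine maps to handle several marked strings in a different circuit family. Mandl et al. [13] studied two-level phase separators for 3-SAT numerically. For the Grover mixer, the landscape and its optimum are known [14].

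The schedule in Theorem 4 resembles concatenated dynamical decoupling [15]. Its analysis borrows the shrinking-strip argument from classical averaging theory [16] and combines it with Sherstov's approximate degree bound [17].

### 2.2 QAOA with Two-Level Hamiltonians

Let $N=2^n$, let $T\subseteq\mathbb F_2^n$ be a solution set with density $\mu_T=|T|/N$, and let $C$ project onto the span of $T$. Put
$$u=|+\rangle^{\otimes n},\qquad X=\sum_j\sigma_j^x,\qquad W=(n-X)/2 .$$
We call the eigenvalues $w=0,\dots,n$ of $W$ *levels* and write $\Pi_w$ for their projectors. Level $0$ is spanned by $u$. Up to a global phase, the mixer $e^{-i\beta X}$ equals $M_\beta=e^{2i\beta W}$, which fixes $u$.

**Definition 1.** The depth-$p$ state and landscape are
$$\psi_p=M_{\beta_p}e^{-i\gamma_pC}\cdots M_{\beta_1}e^{-i\gamma_1C}u,\qquad F_p=\langle\psi_p|C|\psi_p\rangle .$$
The ratio $F_p/\mu_T$ is the *amplification*. We put $z_j=e^{-i\gamma_j}-1$, so that $e^{-i\gamma_jC}=1+z_jC$.

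**Definition 2.** An *ensemble* is a distribution of sets $T$ with $\mu=\mathbb E\mu_T>0$. A single instance is a special case. The *solution-weighted* expectation is
$$\mathbb E^*f(T,x)=\frac1{\mu N}\,\mathbb E\sum_{x\in T}f(T,x).$$

Vectors may depend on $T$. We write $|\phi|_T$ for the norm on one instance. The inner product $\mathbb E\langle\phi_T|\phi'_T\rangle$ defines the norm $\|\phi\|$, and operators act on each instance separately. Thus $\|C\psi_p\|^2=\mathbb EF_p$, and $t=Cu/\sqrt\mu$ is a unit vector.

## 3 The Optimisation Landscape

We first record the ceiling against which all angles will be measured. The argument is the standard one for quantum search [18].

**Lemma 1.** Let $\vartheta=\arcsin\sqrt{\mu_T}$. For every $T$ and all angles,
$$\sqrt{F_p}\le\sin\min\{(2p+1)\vartheta,\pi/2\}\le(2p+1)\sqrt{\mu_T}.$$

*Proof.* Use the metric $\arccos|\langle\phi|\phi'\rangle|$. Since $|1+z_j\mu_T|\ge\cos2\vartheta$, each layer moves $u$ by at most $2\vartheta$. Layers are isometries, so $\psi_p$ is within $2p\vartheta$ of $u$. The distance from $u$ to $\ker C$ is $\vartheta$, and $\sqrt{F_p}$ is the sine of the distance from $\psi_p$ to $\ker C$. ∎

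As in [1], let $\#_d(x)$ count the solutions at Hamming distance $d$ from $x$. We have $\langle x|\Pi_w|y\rangle=K_w(d_H(x,y))/N$, where $K_w$ is the Krawtchouk polynomial. Define
$$Y_w=\frac1N\sum_dK_w(d)\,\#_d(x),\qquad \nu_w=\mathbb E^*Y_w,\qquad\Gamma_{ww'}=\operatorname{Cov}^*(Y_w,Y_{w'}).$$
These quantities are determined by $\mathbb E^*\#_d$ and $\mathbb E^*\#_d\#_{d'}$. They are the statistics of [1], except that each instance is weighted by its number of solutions. For a complex function $H$ of the level, put
$$\nu(H)=\sum_w\nu_wH(w),\qquad\Gamma(H)=\sum_{w,w'}\Gamma_{ww'}H(w)\overline{H(w')}.$$

**Lemma 2.** For every $H$,
$$CH(W)t=\nu(H)\,t+r(H),\qquad r(H)\perp t,\qquad\|r(H)\|^2=\Gamma(H).$$
In particular, $\nu_w=\|\Pi_wt\|^2$ is a probability distribution.

*Proof.* At $x\in T$, the vector $t$ has entry $(\mu N)^{-1/2}$, and $H(W)t$ has entry $(\mu N)^{-1/2}\sum_wH(w)Y_w$. Hence $\langle t|H(W)t\rangle$ and $\|r(H)\|^2$ are the mean and variance of $\sum_wH(w)Y_w$ under $\mathbb E^*$. ∎

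## 4 The Approximation Theorem

### 4.1 Intuition

If all solutions carried the same amplitude, a phase separator would only add a multiple of $t$ to the state. The state would then remain of the form $u+\sqrt\mu H(W)t$ and be described by $n+1$ numbers. By Lemma 2, the failure of this assumption is a variance that can be computed from the distance statistics.

### 4.2 Formalisation

**Theorem 1.** For any ensemble, depth and angles, set $H_0=0$, $a_0=1$ and
$$H_j(w)=e^{2i\beta_jw}\bigl(H_{j-1}(w)+z_ja_{j-1}\bigr),\qquad a_j=1+\nu(H_j),\qquad v_j=\Gamma(H_j).$$
Let $\varepsilon_p=\sum_{j=2}^p|z_j|\sqrt{v_{j-1}}$. Then
$$\Bigl|\sqrt{\mathbb EF_p/\mu}-\sqrt{|a_p|^2+v_p}\Bigr|\le\varepsilon_p,\tag{1}$$
$$\mathbb E\Bigl(\sqrt{F_p}-|a_p|\sqrt{\mu_T}\Bigr)^2\le\mu\bigl(\varepsilon_p+\sqrt{v_p}\bigr)^2.\tag{2}$$
Moreover, $\nu(|H_j|^2)\le4j^2$.

*Proof.* Let $\chi_j=u+\sqrt\mu H_j(W)t$. Lemma 2 gives $C\chi_j=\sqrt\mu\,(a_jt+r(H_j))$. Therefore
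$$M_{\beta_j}(1+z_jC)\chi_{j-1}=\chi_j+\sqrt\mu\,z_jM_{\beta_j}r(H_{j-1}).$$
The layers are unitary and $\chi_0=u$, so on every instance
$$|\psi_p-\chi_p|_T\le\sqrt\mu\sum_{j=2}^p|z_j|\,|r(H_{j-1})|_T.\tag{3}$$
Minkowski's inequality yields $\|\psi_p-\chi_p\|\le\sqrt\mu\,\varepsilon_p$. Since $\|C\chi_p\|^2=\mu(|a_p|^2+v_p)$, this proves (1). It also gives $\|C\psi_p-a_pCu\|\le\sqrt\mu(\varepsilon_p+\sqrt{v_p})$. The reverse triangle inequality on each instance then proves (2).

Finally,
$$H_j(W)t=M_{\beta_j}\bigl(e^{-i\gamma_j|t\rangle\langle t|}H_{j-1}(W)t+z_jt\bigr),$$
so the norm of this vector grows by at most $2$ per layer. ∎

Given $\nu$ and $\Gamma$, the approximation and its error bound take $O(pn^2)$ operations to evaluate. Since $\varepsilon_1=0$, formula (1) is exact for one layer, so weighting by solutions removes the covariance error of [1]. If $\Gamma=0$, the formula is exact at every depth. This holds for any single linear system over $\mathbb F_2$, because all its solutions have the same distance profile.

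### 4.3 Generality

**Definition 3.** An ensemble with $\mu\le1/2$ is *3-uniform* if there are $q'\le q\le\mu$ such that, for all distinct $x,y,y'$,
$$\Pr(x\in T)=\mu,\qquad\Pr(y\in T\mid x\in T)=q,\qquad\Pr(y,y'\in T\mid x\in T)=qq'.$$

Uniformly random sets of a fixed size are 3-uniform. So are the subset-sum instances $c_0+\sum_ic_ix_i\equiv0$ modulo a prime, with uniform coefficients, because three distinct binary vectors are affinely independent over any field.

Every instance $T_0$ of a problem in NP with $0<\mu_{T_0}\le1/2$ can be made 3-uniform. Let $T$ be its image under a uniformly random invertible affine map of $\mathbb F_2^n$. Such a map sends three distinct points to three uniformly random distinct points. This *relabelling* needs no knowledge of $T_0$, preserves the density, and adds $O(n^2)$ CNOT and NOT gates to each phase separator.

Let $b_w=\binom nw/N$ denote the binomial distribution.

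**Lemma 3.** In a 3-uniform ensemble, $\nu=(1-q)b+q\delta_0$ and $\Gamma(H)\le q\operatorname{Var}_b(H)$.

*Proof.* Fix $x$, condition on $x\in T$, and put $h_y=\langle x|H(W)|y\rangle$. Then $h_x=b(H)$, $\sum_yh_y=H(0)$ and $\sum_y|h_y|^2=b(|H|^2)$. The sum $\sum_{y\in T}h_y$ has mean $(1-q)b(H)+qH(0)$, which does not depend on $x$. Its variance is
$$q(1-q')\sum_{y\ne x}|h_y|^2+q(q'-q)\Bigl|\sum_{y\ne x}h_y\Bigr|^2\le q\operatorname{Var}_b(H).\qquad∎$$

**Theorem 2.** In a 3-uniform ensemble, $a_p$ depends only on $n$, $q$ and the angles, and
$$\mathbb E\sup_{\boldsymbol\beta,\boldsymbol\gamma}\Bigl(\sqrt{F_p}-|a_p|\sqrt{\mu_T}\Bigr)^2\le8(n+1)p^4\mu^2 .$$

*Proof.* The first claim follows from Lemma 3. Let $\mathbf 1_w$ be the indicator of level $w$, and put $\zeta_T^2=\sum_w|r(\mathbf 1_w)|_T^2/b_w$. This does not depend on the angles, and Lemma 3 gives $\mathbb E\zeta_T^2\le(n+1)\mu$.

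We have $b(|H_j|^2)\le\nu(|H_j|^2)/(1-q)\le8j^2$. Cauchy–Schwarz therefore gives $|r(H_j)|_T\le\sqrt8\,j\,\zeta_T$. By (3),
$$|C\psi_p-a_pCu|_T\le\sqrt{8\mu}\,\zeta_T\Bigl(2\sum_{j<p}j+p\Bigr)=\sqrt{8\mu}\,p^2\zeta_T$$
for all angles. Square and take expectations. ∎

The ceiling of Lemma 1 is of order $p^2\mu$, so this error is negligible in comparison whenever $p=o((n\mu)^{-1/2})$. In that range, all relabelled instances of a given size and density share one landscape, uniformly in the angles.

## 5 Application

### 5.1 Uniform Sampling and Relabelled Instances

With constant angles, the analysis extends to the full Grover depth.

**Theorem 3.** In a 3-uniform ensemble, take $\beta_j=\pi/n$, $\gamma_j=\pi$ and $p=\lfloor\pi/(4\sqrt\mu)\rfloor$. Then
$$\mathbb EF_p\ge1-O\Bigl(\frac1n+\mu+\frac1{\mu N}\Bigr).$$

*Proof.* Put $\xi=n^{-1/2}+\sqrt\mu+(\mu N)^{-1/2}$. We may assume $\xi\le1$. Let $M=M_{\pi/n}$ and $U=M(1-2C)$. Define $y=H(W)t$, where $H(0)=H(n)=0$ and $H(w)=1-i\cot(\pi w/n)$ otherwise. For $0<w<n$ we have $e^{2\pi iw/n}(H(w)-2)=H(w)$. Hence
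$$Uu=u-2\sqrt\mu\,Mt,\qquad Uy=y-2(\Pi_0+\Pi_n)t-2M(Cy-t).$$

If $|w-n/2|\le n/4$, then $|H(w)-1|\le4|w-n/2|/n$. The other levels have $|H-1|\le n$ and binomial mass at most $2e^{-n/8}$. Thus $b(|H-1|^2)=O(1/n)$. The cotangent is odd about $w=n/2$, so $\nu(H)=(1-q)(1-2/N)$. Lemmas 2 and 3 now give
$$\|y-t\|^2\le q+O(1/n),\qquad\|Cy-t\|\le q+2/N+O(\sqrt{q/n}),$$
$$\|Mt+t\|^2\le4q+\pi^2/n,\qquad\|(\Pi_0+\Pi_n)t-\sqrt\mu\,u\|^2=\nu_0+\nu_n-\mu\le2/N .$$

With $s=2\sqrt\mu$, it follows that $Uu=u+sy+O(s\xi)$ and $Uy=y-su+O(s\xi)$ in norm. The vectors $\omega_j=\cos(js)u+\sin(js)y$ therefore satisfy $\|U\omega_j-\omega_{j+1}\|=O(s\xi)$. Since $ps=\pi/2-O(s)$, we obtain $\|\psi_p-t\|=O(\xi)$. Finally, $1-\mathbb EF_p=\|(1-C)\psi_p\|^2=O(\xi^2)$. ∎

Adding $\lceil\log_2n\rceil$ unconstrained bits before relabelling preserves $\mu$ and ensures $\mu N\ge n$. Every satisfiable NP instance with $\mu=o(1)$ is then solved with probability $1-o(1)$. By Lemma 1, no angles achieve this at an asymptotically smaller depth.

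### 5.2 Boolean Satisfiability at Small Angles

From here on, the Hamiltonian is not relabelled. A $k$-CNF formula has at most $k$ literals per clause, so any system of constraints on at most $k$ bits each qualifies. The next lemma is an instance of the spectral sensitivity bound [19].

**Lemma 4.** For every $k$-CNF formula, $\|[M_\beta,C]\|\le|\beta|\sqrt{kn}$.

*Proof.* A non-solution violates some clause, and any adjacent solution differs from it in a variable of that clause. The $0/1$ matrix $(1-C)XC$ thus has row sums at most $k$ and column sums at most $n$. Its norm, which equals $\|[X,C]\|$, is at most $\sqrt{kn}$. Finally, $\|[e^{-i\beta X},C]\|\le|\beta|\,\|[X,C]\|$. ∎

If $\nu$ is a point mass at $w$, the recursion of Theorem 1 has the solution $a_p=G_p(w)$, where
$$G_p(w)=1+\sum_{j=1}^pz_j\,e^{-i(\gamma_{j+1}+\dots+\gamma_p)}\,e^{2iw(\beta_j+\dots+\beta_p)}.\tag{4}$$
Note that $|G_p(0)|=1$. If all $\gamma_j=\pi$ and all $\beta_j=\pi/(2w)$, then $G_p(w)=2p+1$.

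**Lemma 5.** Suppose $|\beta_i+\dots+\beta_j|\le B$ for all $i\le j$. For any ensemble of $k$-CNF formulas,
$$\Bigl|\sqrt{\mathbb EF_p/\mu}-\sqrt{\nu(|G_p|^2)}\Bigr|\le2p^2B\sqrt{kn}.$$
For any real $\Delta$, one may replace $\sqrt{\nu(|G_p|^2)}$ by $|G_p(\Delta)|$ at an additional error of $4pB\|(W-\Delta)t\|$.

*Proof.* Put $L_j=G_j(W)-1$, so that $L_j=M_{\beta_j}(e^{-i\gamma_j}L_{j-1}+z_j)$. This operator is a combination of mixers with angles at most $B$, and its coefficients have total modulus at most $2j$. Lemma 4 gives $\|(1-C)L_jt\|\le2jB\sqrt{kn}$.

Layer $j$ maps $u+\sqrt\mu L_{j-1}t$ to
$$u+\sqrt\mu L_jt-\sqrt\mu\,z_jM_{\beta_j}(1-C)L_{j-1}t.$$
Summing these errors, together with the one from the final projection, gives
$$\|C\psi_p-\sqrt\mu\,G_p(W)t\|\le\sqrt\mu\,B\sqrt{kn}\,\bigl(2p(p-1)+2p\bigr).$$
The last claim holds because $G_p$ is $4pB$-Lipschitz. ∎

### 5.3 Boolean Satisfiability at Large Depth

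Lemma 5 loses accuracy at polynomial depth because its errors accumulate. We now arrange for them to cancel. Let $R=1-2C$, $M=M_\beta$ and $\mathcal D(A)=MAM^{-1}$.

**Definition 4.** The *folded schedule* of depth $p=2^J$, $J\ge1$, is the circuit $V_J$, where
$$V_0=R,\qquad V_{j+1}=\mathcal D(V_j)^{-1}V_j .$$

This is an ordinary QAOA circuit. In time order, its factors are $\mathcal D^{h_i}(R)$ for $0\le i<p$, where $h_i$ is the weight of the $i$-th word of the reflected Gray code. Hence $\gamma_j=\pi$, $\beta_j=(h_{j-1}-h_j)\beta=\pm\beta$ for $j<p$, and $\beta_p=\beta$. For $p=8$, the signs are $-,-,+,-,-,+,+,+$.

We use Sherstov's theorem [17, Theorem 1.2]: for fixed $k$, every $k$-CNF formula on $n$ variables is approximated pointwise within $1/3$ by a real polynomial of degree $O(n^{k/(k+1)})$.

**Theorem 4.** Fix $k\ge1$ and $L>0$, and let $\eta=J(J+\log n)\,n^{-1/(k+1)}$. For any ensemble of $k$-CNF formulas and any $|\beta|\le L/n$, the folded schedule satisfies
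$$\bigl\|C\psi_p-\sqrt\mu\,\bigl(1+2(1-M)^J\bigr)t\bigr\|=O(\eta\,p\sqrt\mu),$$
with a constant depending only on $k$ and $L$.

*Proof.* The left side is at most $2(2p+1)\sqrt\mu$, so we may assume that $\eta$ is below any fixed constant. Put $e_j=\|V_j-1\|$.

*Step 1: $\sum_{j=1}^Je_j=O(\eta)$.* Fix $T$. Rescale Sherstov's polynomial by $s\mapsto(3s+1)/5$, and compose it with the probability that a majority of $O(J+\log n)$ coins of a given bias show heads. By Hoeffding's inequality, we obtain a polynomial $Q$ with
$$0\le Q\le1,\qquad|Q-\mathbf 1_T|\le2^{-J}/n,\qquad\deg Q\le g=O\bigl(n^{k/(k+1)}(J+\log n)\bigr).$$
Regard $Q$ as a diagonal operator. Define unitaries $\tilde V_j$ by the recursion of Definition 4, starting from $\tilde V_0=e^{i\pi Q}$. The error at most doubles in each step, so $\|\tilde V_j-V_j\|\le\pi2^{j-J}/n$.

For an operator $A$ and complex $s$, put
$$A(s)=e^{isW}Ae^{-isW},\qquad\|A\|_\tau=\sup_{|\operatorname{Im}s|\le\tau}\|A(s)\|.$$
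This norm is submultiplicative, and is invariant under adjoints and under $\mathcal D$. Since $\mathcal D(A)(s)=A(s+2\beta)$, Cauchy's estimate gives, for $0<\delta\le\tau$,
$$\|A-\mathcal D(A)\|_{\tau-\delta}\le\frac{2|\beta|}{\delta}\,\|A-1\|_\tau.\tag{5}$$

Each Pauli $Z$ changes the level by one. Thus $Q(s)$ is a trigonometric polynomial of degree at most $g$, with norm at most $1$ on the real line. The maximum principle, applied to $e^{\pm igs}Q(s)$, gives $\|Q\|_{1/g}\le e$. Hence $\|\tilde V_0-1\|_{1/g}\le K-1$, where $K=e^{\pi e}$.

Let $\tau_j=(1-j/J)/g$ and $x_j=\|\tilde V_j-1\|_{\tau_j}$. We have
$$\tilde V_{j+1}-1=\mathcal D(\tilde V_j)^\dagger\bigl(\tilde V_j-\mathcal D(\tilde V_j)\bigr),$$
so (5) yields $x_{j+1}\le(1+x_j)\,2|\beta|Jg\,x_j$. The number $\kappa=2K|\beta|Jg$ is $O(\eta)$, and we may assume $\kappa\le1/2$. Induction gives $x_j\le(K-1)\kappa^j$. Therefore
$$\sum_{j=1}^Je_j\le2K\kappa+2\pi/n=O(\eta),$$
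and the bounds hold uniformly in $T$.

*Step 2: the state.* Write $V_ju=u+\sqrt\mu\,y_j$, so that $y_0=-2t$. Because $M$ fixes $u$, we have $V_ju=\mathcal D(V_j)u+\sqrt\mu(1-M)y_j$. Consequently,
$$y_{j+1}=\mathcal D(V_j)^{-1}(1-M)y_j,\qquad\|y_j\|\le2^{j+1}.$$
Put $\delta_j=2^{-j-1}\|y_j-2(1-M)^jt\|$. From $Rt=-t$ we get
$$y_1=2(1-M)t-2(\mathcal D(R)-R)t.$$
Since $\|\mathcal D(R)-R\|=e_1$, this gives $\delta_1\le e_1/2$. For $j\ge1$, the recursion gives $\delta_{j+1}\le\delta_j+e_j$. By Step 1, $\delta_J=O(\eta)$.

Finally, $C\psi_p=\sqrt\mu\,(t+Cy_J)$, and Lemma 4 gives
$$\|(1-C)(1-M)^Jt\|\le J2^{J-1}|\beta|\sqrt{kn}=O(\eta p).\qquad∎$$

### 5.4 Random $k$-SAT

Draw $\lfloor\alpha n\rfloor$ independent, uniformly random clauses on $k$ distinct variables each, with $k\ge2$ and $\alpha>0$ fixed. Define
$$\rho=1-\exp\Bigl(-\frac{k\alpha}{2^k-1}\Bigr),\qquad\beta_*=\frac{\pi}{\rho n}.$$

**Corollary 1.**

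(a) For all angles, with $B$ as in Lemma 5,
$$\sqrt{\mathbb EF_p/\mu}=|G_p(\rho n/2)|+O(p^2B\sqrt n).$$

(b) We have
$$\mathbb EF_p=(1-o(1))(2p+1)^2\mu=(1-o(1))\,\mathbb E\max_{\boldsymbol\beta,\boldsymbol\gamma}F_p$$
for the constant angles $(\beta_*,\pi)$ if $p=o(n^{1/4})$. The same holds for the folded schedule with $\beta=\beta_*$ if $p=2^J$ and $J=o(n^{1/(2k+2)})$.

*Proof.* A clause avoids $d$ given variables with probability $P_d=\binom{n-d}k/\binom nk$. Conditioning on $x$ being a solution gives
$$m_d:=\mathbb E^*\#_d=\binom nd\Bigl(1-\frac{1-P_d}{2^k-1}\Bigr)^{\lfloor\alpha n\rfloor}.$$
Since $1-P_1=k/n$ and $1-P_2=2k/n+O(n^{-2})$, we obtain
$$m_1=(1-\rho)n+O(1),\qquad2m_2=(1-\rho)^2n^2+O(n).$$
Now $\langle t|X|t\rangle=m_1$ and $\langle t|X^2|t\rangle=n+2m_2$. Hence
$$\|(W-\rho n/2)t\|^2=\tfrac14\|(X-(1-\rho)n)t\|^2=O(n).$$
Lemma 5 proves (a). With $B=p\beta_*$, it also gives $\mathbb EF_p=(1-o(1))(2p+1)^2\mu$ for the constant angles.

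For the folded schedule, the same estimate gives $\|(M+1)t\|=O(n^{-1/2})$. Telescoping yields $\|(1-M)^Jt-pt\|=O(pJ/\sqrt n)$. By Theorem 4, $\sqrt{\mathbb EF_p/\mu}=(2p+1)(1-O(\eta))$, and $\eta\to0$.

In both cases, Lemma 1 supplies the comparison with instance-wise optimisation. ∎

Conditioning on satisfiability multiplies all these expectations by the same factor, so the corollary still applies. For the 3-SAT ensemble with $\alpha=4$ studied in [1], it gives $\beta_*=\pi/\bigl((1-e^{-12/7})n\bigr)$.

## 6 Practical Utility

A user may not know the distribution of instances. We therefore seek angles for the whole class $\mathcal K_\ell$ of satisfiable $k$-CNF formulas with $\mu_T\le2^{-\ell}$. In this section, $T$ is a single instance and expectations are over the angles.

**Lemma 6.** If $0<\mu_T\le2^{-\ell}$, then $\sum_{w\le\ell/6}\nu_w\le2^{-\ell/6}$.

*Proof.* Bonami's hypercontractive inequality [20] states that $\sum_S2^{-|S|}\hat f(S)^2\le\|f\|_{3/2}^2$ under the uniform measure. For $f=\mathbf 1_T$, it gives $\sum_w2^{-w}\nu_w\le\mu_T^{1/3}\le2^{-\ell/3}$. ∎

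**Corollary 2.** Fix $k$ and $\delta>0$, and let $p=2^J$ with $1\le J\le n^{1/(3k+3)}$. Run the folded schedule with $\beta$ uniform in $[0,6\pi/(\delta n)]$. For every $T\in\mathcal K_{\delta n}$,
$$\mathbb E_\beta F_p\ge\bigl(\tfrac14-o(1)\bigr)\frac{p^2}{\sqrt{\log_2p}}\,\mu_T .$$

*Proof.* We have $\|(1-M)^Jt\|^2=p^2\sum_w\nu_w\sin^{2J}(\beta w)$. For $w>\delta n/6$, the angle $\beta w$ covers at least one period of $\sin^2$. Hence
$$\mathbb E_\beta\sin^{2J}(\beta w)\ge\tfrac12\binom{2J}J4^{-J}\ge\frac1{4\sqrt J}.$$
Lemma 6, Theorem 4 and Minkowski's inequality give
$$\sqrt{\mathbb E_\beta F_p/\mu_T}\ge(1-o(1))\,pJ^{-1/4}-1-O(\eta p).$$
Here $1\le\frac12pJ^{-1/4}$ and $\eta=o(J^{-1/4})$. ∎

At fixed depth, we can determine the optimum exactly. Let $\Phi_p=p^2+(p+1)^2$.

**Theorem 5.** Fix $k,p\ge1$, and suppose $\ell/\sqrt n\to\infty$.

(a) Take $\gamma_j=\pi$ and $\beta_j=(-1)^{p-j}\beta$, with $\beta$ uniform in $[0,B]$ and $B=(\ell^2n)^{-1/4}$. The expected amplification is at least $\Phi_p-o(1)$ on every $T\in\mathcal K_\ell$.

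Suppose also that $\ell/n\to0$.

(b) Every distribution of angles has expected amplification at most $\Phi_p+o(1)$ on some $T\in\mathcal K_\ell$.

(c) Every fixed choice of angles has amplification at most $1+o(1)$ on some $T\in\mathcal K_\ell$.

The instances in (b) and (c) have optimal amplification $(2p+1)^2-o(1)$.

*Proof.* For (a), formula (4) gives $G_p(w)=1+2\lfloor p/2\rfloor-2\lceil p/2\rceil e^{2i\beta w}$. Hence
$$|G_p(w)|^2=\Phi_p-2p(p+1)\cos(2\beta w).$$
For $w>\ell/6$, the mean of the cosine is at most $3/(B\ell)=o(1)$. The other levels have mass $o(1)$ by Lemma 6. Since $B\sqrt n\to0$, Lemma 5 proves (a).

*The instances.* Consider the subcubes $T_h=\{x:x_1=\dots=x_h=0\}$ with $\ell\le h\le n$. Here $\nu$ is binomial with parameters $(h,1/2)$, and $\Gamma=0$. Lemma 5 with $\Delta=h/2$ shows that the constant angles $(\pi/h,\pi)$ achieve $(2p+1)^2-o(1)$.

For arbitrary angles, put $\varphi_j=\beta_j+\dots+\beta_p$ and $\varphi_{p+1}=0$. Theorem 1 is exact. Writing $A_j=a_{j-1}$, it gives amplification $|A_{p+1}|^2$, where
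$$A_j=1+\sum_{i<j}z_iA_i\,\kappa_h(\varphi_i-\varphi_j),\qquad\kappa_h(\varphi)=(e^{\mathrm i\varphi}\cos\varphi)^h.\tag{6}$$
By Lemma 1, $|A_j|\le2p+1$. All $o(1)$ terms below are uniform in the angles.

*Good scales.* Let $\Lambda=\log_2(n/\ell)\to\infty$. A *scale* is a power of two $h_0$ in $[\ell,n/\Lambda]$, and there are $\Lambda-O(\log\Lambda)$ scales. Let $d_{ij}$ be the distance from $\varphi_i-\varphi_j$ to $\pi\mathbb Z$. Call a scale *good* if none of the numbers $d_{ij}h_0$ and $d_{ij}^2h_0$ lies in $[1/\Lambda,\Lambda]$. Each pair $i,j$ excludes $O(\log\Lambda)$ scales, so a fraction $1-o(1)$ of the scales is good.

Fix a good scale, and let $h_0\le h\le\sqrt\Lambda\,h_0$. Put $I=\{j:d_{j,p+1}^2h_0<1/\Lambda\}$. For $j\in I$, let $\theta_j$ be the representative of $\varphi_j$ modulo $\pi$ that is closest to zero. The function $\kappa_h$ has period $\pi$, and
$$1-hd^2/2\le\cos^hd\le e^{-hd^2/2}\qquad(0\le d\le\pi/2).$$
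For $j\in I$, it follows that $\kappa_h(\varphi_i-\varphi_j)=o(1)$ if $i\notin I$, and $\kappa_h(\varphi_i-\varphi_j)=e^{\mathrm ih(\theta_i-\theta_j)}+o(1)$ if $i\in I$.

Up to $o(1)$, the triangular system (6) restricted to $I$ is therefore the point-mass recursion at level $h/2$. By (4),
$$A_{p+1}=\sum_{j\in I}c_je^{\mathrm ih\theta_j}+o(1),\qquad\sum_j|c_j|\le2p+1,\qquad\Bigl|\sum_jc_j\Bigr|=1,\tag{7}$$
where the coefficients $c_j$ do not depend on $h$.

*Part (c).* Let $D=\lfloor\Lambda^{1/(2p)}\rfloor$. Dirichlet's simultaneous approximation theorem provides an integer $1\le m\le D^p$ such that every $mh_0\theta_j$ is within $2\pi/D$ of $2\pi\mathbb Z$. For $h=mh_0$, equation (7) gives $|A_{p+1}|=1+o(1)$.

*Part (b).* Choose a scale uniformly at random, and then an integer $h$ uniformly in $[h_0,2h_0)$. Bad scales contribute $o(1)$ to the mean amplification. At a good scale, $d_{ij}h_0<1/\Lambda$ is an equivalence relation on $I$. Within a class, $e^{\mathrm ih(\theta_i-\theta_j)}=1+o(1)$. Between classes, its mean is a normalised geometric sum of modulus at most $\pi/\Lambda$. The mean of $|A_{p+1}|^2$ is thus $\sum_s|S_s|^2+o(1)$, where $S_s$ is the sum of the $c_j$ in class $s$.

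Let $S=\max_s|S_s|$. By (7), $S\le1+(2p+1-S)$, so $S\le p+1$. If $S\le p$, then $\sum_s|S_s|^2\le p(2p+1)<\Phi_p$. Otherwise,
$$\sum_s|S_s|^2\le S^2+(2p+1-S)^2\le\Phi_p.$$
This bound holds for every choice of angles. Averaging over any distribution of angles, we find a single $h$ that satisfies (b). ∎

Together with Lemma 1, the theorem gives the optimal worst-case ratio between non-iterative and fully optimised QAOA on $\mathcal K_\ell$, for $\sqrt n\ll\ell\ll n$. The ratio tends to
$$\frac{\Phi_p}{(2p+1)^2}=\frac12+\frac1{2(2p+1)^2},$$
which is $5/9$ for one layer. One random angle attains it, whereas deterministic angles can fall to the level of random guessing.

## 7 Discussion

The results have four limits.

- The error bound in Theorem 1 is always valid but need not be small. We have shown that it is small for 3-uniform ensembles and zero for linear systems. For $k$-CNF formulas, our guarantees rest on Lemma 5 and Theorem 4, which need small mixer angles.
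- Theorems 2 and 3 reach all of NP through relabelling. They describe the QAOA ansatz and save no gates over Grover's algorithm.
- Theorem 4 needs no relabelling but stops at depth $\exp(n^{\Omega(1)})$. For exponentially sparse formulas, this is below the depth needed for constant success probability.
- Corollary 1 concerns expectations, which weight formulas by their number of solutions. Corollary 2 and Theorem 5(a) apply to each individual formula, at the stated loss.

We leave open whether the constant in Corollary 1 can be retained up to the Grover depth, and whether the factor $\sqrt{\log p}$ in Corollary 2 is necessary.

## 8 Conclusion

The distance statistics introduced for one layer in [1] also control deep QAOA circuits with two-level Hamiltonians. They yield a landscape approximation with a computable error at every depth, and explicit angles that are asymptotically optimal for random $k$-SAT and for relabelled NP instances. On worst-case sparse formulas at fixed depth, removing the outer loop costs less than a factor of two asymptotically, provided that one angle is drawn at random.
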